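# Stable traveling chimera patterns in neuronal networks of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a periodic lattice of identical Hindmarsh–Rose bursting neurons, with local electrical and non-local chemical synapses, supports stable traveling chimera states in every dimension. Simo et al. found traveling chimeras numerically in two dimensions and left three dimensions open. For an open set of parameters, independent of the size of the lattice, we obtain exponentially many stable states. In each of them, resting bands with a smooth profile alternate with bursting bands in which neighboring neurons are statistically independent. Both properties hold at every instant, to any prescribed accuracy. The direction, speed and width of the bands are given explicitly. The proof applies to fast voltage dynamics, slow adaptation, and steep, weak synapses.

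## I. Introduction

Neurons interact through two kinds of contacts. A gap junction passes a current between adjacent cells. A chemical synapse can connect distant cells, and it acts only while the presynaptic voltage is above a threshold. A lattice with local linear coupling and non-local threshold coupling is a simple model containing both.

Identical oscillators in such a lattice can split into coherent and incoherent domains. This is the chimera state [1,2]. It has been observed in simulations of Hindmarsh–Rose (HR) neurons in one, two and three dimensions [3,4].

In a traveling chimera the domains move. For rings of phase oscillators, these patterns have been studied by simulation and through continuum equations [5–7]. For HR neurons they were found on rings by Bera et al. [8] and Mishra et al. [9]. Simo et al. [10] then found bands moving along the diagonals of a square lattice, and proposed the three-dimensional lattice as the next problem. The evidence for HR networks, including recent work [11], is numerical.

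This leaves two questions. The first is whether the patterns last, since chimeras in finite networks can be long transients [12]. The second is whether the incoherence is real. An ordinary wave of bursts looks irregular on a coarse grid, and common coherence measures have difficulty recognizing such waves [13].

In this work we construct traveling chimeras for which both questions have a positive answer, on the lattice of Ref. [10] and on its analogue in every dimension. We know of no earlier published proof of stable traveling chimeras for this network in any dimension.

The construction uses several known ideas: cluster states of oscillator networks [14,15], balanced colorings of lattices [16], incoherence as spatial chaos [17], the concentration of the phase response at the jumps of a relaxation oscillator [18], and the geometric theory of bursting [19]. To these we add two steps. We tune the neuron so that one phase lag dominates the linearized interaction among arbitrarily many clusters. We then show that this lag stabilizes a randomly disordered plane wave, uniformly in the size of the lattice.

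Section II gives the model and Sec. III states the theorem. Section IV analyzes one neuron, Sec. V completes the proof for the network, and Sec. VI concludes.

## II. Model and network

The $N=M^D$ neurons occupy the sites $\mathbf n\in(\mathbb Z/M\mathbb Z)^D$ and obey

$$
\begin{aligned}
\dot x_{\mathbf n}&=y_{\mathbf n}-ax_{\mathbf n}^3+bx_{\mathbf n}^2-z_{\mathbf n}+I+J_{\mathbf n}+C_{\mathbf n},\\
\dot y_{\mathbf n}&=1-dx_{\mathbf n}^2-y_{\mathbf n},\\
\dot z_{\mathbf n}&=r[s(x_{\mathbf n}-x_0)-z_{\mathbf n}].
\end{aligned}\tag{1}
$$

The electrical and chemical currents are

$$
J_{\mathbf n}=\frac{k_1}{2D}\sum_{|\mathbf m-\mathbf n|=1}(x_{\mathbf m}-x_{\mathbf n}),\qquad
C_{\mathbf n}=k_2(v_s-x_{\mathbf n})\sum_{\mathbf m}W_{\mathbf{nm}}\Gamma(x_{\mathbf m}),\tag{2}
$$

where $\Gamma(x)=1/(1+e^{-\lambda(x-\theta_s)})$. The weight $W_{\mathbf{nm}}$ equals $1/[2D(p-1)]$ if $\mathbf m$ lies on a coordinate axis through $\mathbf n$ at distance $2,\dots,p$, and is zero otherwise. For $D=2$ this is the network of Ref. [10], where $p/M=2/5$. We keep its values $v_s=2$ and $\theta_s=-0.25$, and take the customary $x_0=-1.6$.

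We use the family of neurons

$$
a=\frac{\beta^2}{\varepsilon},\quad b=\frac{3\beta}{\varepsilon},\quad d=\frac{5\beta}{\varepsilon},\quad s=\frac5\varepsilon,\quad I=\frac{8-5/\beta}{\varepsilon}-1.\tag{3}
$$

The values of $a,b,d,s$ in Ref. [10] correspond to $\beta=\varepsilon=1$. We take $2<\beta<3$ and $\varepsilon$ small. Define the rescaled state $Y=(X,w,u)$ by

$$X=\beta x,\qquad w=\beta\varepsilon(y-z+I),\qquad u=\beta\varepsilon(z-1-I).$$

An isolated neuron then satisfies

$$
\varepsilon\dot X=w-P(X),\qquad \dot w=f:=-5X^2-w-u-rh,\qquad \dot u=rh,\tag{4}
$$

with $P=X^3-3X^2$ and $h=5X+5-u$. The scale $\beta$ enters only through the synapse, whose threshold becomes $X=\theta:=-\beta/4\in(-3/4,-1/2)$.

At $\varepsilon=0$ we obtain the *reduced system*. On the sheets $X\le0$ and $X\ge2$ of the surface $w=P(X)$, it reads

$$
P'(X)\dot X=f=-G(X)-u-rh,\qquad \dot u=rh,\qquad G=X^3+2X^2.\tag{5}
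$$

The voltage jumps up from the knee $X=0$ to $X=3$, and down from the knee $X=2$ to $X=-1$. The variables $w,u$ do not change in a jump.

For $r=0$ and $-32/27<u<-1$, system (5) has two attracting states:

- A rest state $X=X_{\rm r}(u)$, which is the root of $G(X)=-u$ below $-4/3$.
- A spiking cycle. Its time distribution $\mu^u$ has density proportional to $|P'(X)/(G(X)+u)|$ on $[-1,0]\cup[2,3]$, with $w=P(X)$.

At rest $h<-0.48$, while on the cycle $\bar h(u):=\int h\,d\mu^u\ge1$. Put

$$
T_{\rm b}=\int_{-32/27}^{-1}\frac{du}{\bar h(u)},\qquad
T_{\rm r}=\int_{-32/27}^{-1}\frac{du}{|h(X_{\rm r}(u),u)|},\qquad
T_0=T_{\rm b}+T_{\rm r},\qquad \alpha=\frac{T_{\rm b}}{T_0}.\tag{6}
$$

We describe a burst and the following rest by a phase $\chi\in\mathbb R/\mathbb Z$. For $0<\chi<\alpha$, let $u$ rise from $-32/27$ to $-1$ according to $du/d\chi=T_0\bar h$, and write $\mu_\chi=\mu^{u(\chi)}$. For $\alpha<\chi<1$, let $u$ return according to $du/d\chi=T_0h(X_{\rm r},u)$, and write $Y_\chi$ for the rest state.

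## III. Traveling chimera in the $D$-dimensional network

Distances between probability measures are taken in the bounded Lipschitz metric.

**Theorem.** *Let $D\ge1$, $0<\rho<1/2$ and $\mathbf q\in\mathbb Z^D$, and suppose that each $2\rho|q_\nu|$ is an integer at least $3$. Fix a finite window $B\subset\mathbb Z^D$ and a small $\eta>0$.*

*There are numbers $\delta\in(0,\eta)$ and $M_0$, and an open neighborhood of a parameter point of the form (3) with $k_1=0$ and $k_2>0$, on which the following holds. Whenever $M\ge M_0$ and $|p/M-\rho|\le1/M_0$, the network (1) has at least $\eta^{-N}$ periodic orbits that are exponentially stable in the full phase space. Each has a period $T_*$ with $|rT_*-T_0|<\eta$. For a suitable time origin, put*

$$\chi_{\mathbf n}(t)=\frac{\mathbf q\cdot\mathbf n}{M}+\frac t{T_*}\pmod 1.$$

*Then at every time $t$:*

*(a) Coherent bands. If $\chi_{\mathbf n}(t)\in[\alpha+\eta,1-\eta]$, then $|Y_{\mathbf n}(t)-Y_{\chi_{\mathbf n}(t)}|<\eta$.*

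*(b) Incoherent bands. Let $\chi\in[\eta,\alpha-\eta]$, and choose $\mathbf n$ uniformly among the sites with $\chi_{\mathbf n}(t)\in[\chi,\chi+\delta]$. The distribution of the local pattern $(Y_{\mathbf n+\mathbf m}(t))_{\mathbf m\in B}$ is within $\eta$ of the product measure $\mu_\chi^{\otimes B}$.*

The incoherent bands thus occupy a fraction of the lattice close to $\alpha$. They move with velocity

$$-\frac{M\mathbf q}{|\mathbf q|^2T_*}\approx-\frac{rM\mathbf q}{|\mathbf q|^2T_0}.$$

Every rational $\rho\in(0,1/2)$ admits suitable wave vectors. For the ratio $\rho=2/5$ of Ref. [10], the components of $\mathbf q$ can be any nonzero multiples of 5. By reflection symmetry, all $2^D$ sign choices occur at the same parameters. In particular, $\mathbf q=(\pm5,\pm5)$ gives both diagonal orientations reported there, and $\mathbf q=(\pm5,\pm5,\pm5)$ gives traveling chimeras in three dimensions.

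Part (b) concerns a single snapshot of a single solution. It distinguishes these states from traveling waves: in a wave with a fixed continuous profile, neighboring states become equal as $M\to\infty$.

The theorem also determines the local order parameter. Let $\Phi$ be the polar angle of the rescaled pair $(X,w+u)=(\beta x,\beta\varepsilon(y-1))$, and set

$$L_{\mathbf n}=\Big|\frac1{|B|}\sum_{\mathbf m\in B}e^{\sqrt{-1}\,\Phi_{\mathbf n+\mathbf m}}\Big|.$$

Inside the coherent bands, $L_{\mathbf n}=1-O(\eta)$. Over the sites in (b), the mean of $L_{\mathbf n}^2$ is $m_\chi^2+(1-m_\chi^2)/|B|+O(\eta)$, where $m_\chi=|\int e^{\sqrt{-1}\Phi}d\mu_\chi|<1$. This is the value for independent neurons.

## IV. Single neuron analysis

The letters $c,C$ denote positive constants that may change from line to line.

### A. A stable burst with many spikes

**Lemma 1.** *There is a sequence $r=r_K\to0$ for which the reduced system has a periodic orbit $Y^0$ with $K$ spikes and with nontrivial multiplier of modulus less than one. Let $T$ be its period, and let $t=0$ be the first upward jump of the burst. As $K\to\infty$:*

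- *$rT\to T_0$;*
- *$Y^0(\chi T)\to Y_\chi$ locally uniformly on $(\alpha,1)$;*
- *for fixed $\delta$, the time distribution of $Y^0$ on $[\chi T,(\chi+\delta)T]$ tends to $\delta^{-1}\int_\chi^{\chi+\delta}\mu_{\chi'}d\chi'$, uniformly while $[\chi,\chi+\delta]$ stays in a compact subset of $(0,\alpha)$.*

*Proof.* We work in $-1.2\le u\le-0.9$. There $f\ge c$ for $-3/4\le X\le0$ and $f\le-c$ for $2\le X\le3$. Call an arrival at $X=-1$ by a downward jump a *landing*.

*Rest phase.* Orbits starting on $\Sigma=\{X=-3/2,\ |u+1|\le0.05\}$ approach the rest branch. They follow it to the nondegenerate fold $(X,u)=(-4/3,-32/27)$, where $h\ne0$. At such a fold, orbits leave along the fast direction with an offset $O(r^{2/3})$, and the transition map contracts by a factor $O(e^{-c/r})$ [20,21]. Hence the map from $\Sigma$ to the first landing has derivative $O(e^{-c/r})$ and values $u=-32/27+o(1)$.

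*One spike.* Near $(-1,-1)$, Fenichel's theorem [20] gives a repelling invariant curve $X=X_{\rm m}(u)$, continuous in $r$ and with slope close to 1. It meets $X=-1$ at $u_*=-1+O(r)$. Since $-G'(-1)/P'(-1)=1/9$, the distance $e=X-X_{\rm m}(u)$ satisfies $1/10\le\dot e/e\le1/8$ in a fixed neighborhood.

Consider a landing with offset $\Delta=u-u_*$, where $|\Delta|\ge r^2/2$. If it lies in this neighborhood, the orbit leaves in a time $O(\log(1/|\Delta|))$, to the right for $\Delta<0$ and to the left for $\Delta>0$. We have $G<1$ on $(-1,0]$ and $G>1$ on $[-3/2,-1)$. So for $\Delta<0$ the orbit spikes again, and for small $\Delta>0$ it reaches $\Sigma$, in a bounded further time.

For $\Delta\le-r^2$, let $\Theta(u)$ be the next landing. Then

$$
c_1r\le\Theta(u)-u\le Cr\log\frac1{|\Delta|},\qquad |\Theta'(u)|\le1+Cr|\Delta|^{-C}.\tag{7}
$$

The first bounds hold because $1/2\le h\le22$ along this piece of orbit. For the last, Gronwall's inequality bounds variations by $C|\Delta|^{-C}$ on $X\le-1/2$, and the equation for $u$ carries a factor $r$. On the remaining pieces, $du/dX=rhP'/f$ is smooth and $O(r)$.

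*Choice of $r$.* Let $\Delta_1,\Delta_2,\dots$ be the landing offsets of the orbit starting at $(-3/2,-1)$. For fixed large $K$ and small $r$, (7) gives

$$\Delta_1,\dots,\Delta_{K-1}<-r^2,\qquad\Delta_K<r^2.$$

Let $r_K$ be the first value of $r$ at which one of these inequalities fails. By (7), $r_K\le C/K$. While they hold, $\Delta_{K-1}\le r^2-c_1r$, so only the last one can fail. Thus $\Delta_K=r^2$ at $r=r_K$.

*Contraction.* At this value, $|\Delta_{K-k}|\ge c_1kr/2$ for $k\ge1$. The product of the $K-1$ factors $|\Theta'|$ is therefore at most

$$\exp\Big[\frac1r\int_0^C\log(1+Cr\,t^{-C})\,dt\Big]=e^{o(1/r)},$$

by dominated convergence. By induction on the landings, all orbits from $\Sigma$ land exponentially close to the reference orbit and obey the same bound. They return to $\Sigma$ with $u=-1+o(1)$, and this last passage expands by at most $r^{-C}$. The return map sends $\Sigma$ into its interior with derivative at most $e^{-c/r+o(1/r)}$. Its fixed point gives $Y^0$.

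*Limits.* For $u$ bounded away from $-1$, one interspike interval has the duration and distribution of the frozen cycle up to $O(r)$. It raises $u$ by $r\bar h(u)$ times that duration, up to $O(r^2)$. The landings thus form an Euler approximation to $\dot u=r\bar h$. On the rest branch, $\dot u=r[h(X_{\rm r},u)+o(1)]$. Since $|h|$ is bounded below in both phases, the time spent with $u$ within $\eta'$ of either end of its range is $O(\eta'/r)+O(\log(1/r))$. Letting $r\to0$ and then $\eta'\to0$ gives the three limits. ∎

### B. Phase response

From now on $K$ is large and fixed.

**Lemma 2.** *For small $\varepsilon$, system (4) has an exponentially stable periodic orbit $Y^\varepsilon$. Its period tends to that of $Y^0$, and $Y^\varepsilon\to Y^0$ away from the jump times. Write the gradient of its asymptotic phase, measured in units of time, as $(\varepsilon\zeta,Z_1,Z_2)$. As $\varepsilon\to0$:*

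*(i) $\zeta$ stays bounded away from the jump times, and also during each downward jump while $-3/4\le X\le-1/2$;*

*(ii) there are times $t_\varepsilon\to0$ with $\zeta(t_\varepsilon)\to+\infty$.*

*Proof.* At both knees, $P''\ne0$ and $f\ne0$. The classical theorem on relaxation oscillations [22] then says that solutions of (4) converge to those of the reduced system on bounded time intervals. The convergence is uniform for $w,u$, and uniform away from the jumps for $X$. Brouwer's theorem, applied to a small section through $Y^0$, gives periodic orbits $Y^\varepsilon$ converging to $Y^0$.

Put $E=\varepsilon\dot X=w-P(X)$. It satisfies $\dot E=f-P'E/\varepsilon$, so $\dot X\to f/P'$ away from the jumps. With $F=(f,rh)$ and $Z=(Z_1,Z_2)$, the adjoint variational equations are

$$
\varepsilon\dot\zeta=P'\zeta-Z\cdot F_X,\qquad \dot Z_1=Z_1-\zeta,\qquad \dot Z_2=(1-r)Z_1+rZ_2,\tag{8}
$$

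where $F_X=(-10X-5r,\,5r)$. For $\Pi=\zeta E$, they imply

$$
\Pi+Z\cdot F=\text{const},\qquad \dot\Pi=f\zeta-(Z\cdot F_X)\dot X.\tag{9}
$$

We solve (8) backward in time from bounded data, through three kinds of region.

*Sheets.* Where $P'\ge c$, the first equation is damped backward. So the solution stays bounded, and $\zeta-Z\cdot F_X/P'\to0$ away from the jumps and the starting time.

*Fast transit.* Let $X_*$ be a knee and fix a small $\delta_1$. After leaving the zone $|X-X_*|\le\delta_1$, the orbit reaches $X=5/2$ (upward jump) or $X=-7/8$ (downward jump) in time $O(\varepsilon)$. The coefficients in (8) are $O(1/\varepsilon)$. So $\zeta$ stays bounded on this segment, and $Z$ changes by $O(\varepsilon)$.

*Knee zone.* Crossing the zone takes time $O(\delta_1^2)+o(1)$. On entry $E$ has the sign of $f$, and it keeps this sign because $\dot E=f$ when $E=0$. Thus $X$ is monotone, and (9) gives

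$$\frac d{dt}|\Pi|\ge c|\zeta|-C|Z||\dot X|.$$

Integrating over the zone and using (8),

$$
c\int|\zeta|\,dt\le|\Pi_{\rm exit}|+C\delta_1\sup|Z|,\qquad
\sup|Z|\le C\Big(|Z_{\rm exit}|+\int|\zeta|\,dt\Big).
$$

For small $\delta_1$ these inequalities bound $Z$, and hence $\Pi$. At distance $\delta_1/2$ before the knee we then have $\zeta=\Pi/E=O(1/\varepsilon)$. Backward damping restores $\zeta=O(1)$ at distance $\delta_1$.

Now let $\varepsilon\to0$ and then $\delta_1\to0$. The limit of $Z$ solves (8) on the sheets with $\zeta=Z\cdot F_X/P'$. It has one-sided limits at the knees, because $dt/P'=dX/f$. Across each jump, $Z_2$ and $Z\cdot F$ are continuous. Since $f\ne0$ before the jump, these two conditions determine the value $Z^-$ before it from the value $Z^+$ after it.

This limit is the adjoint of the linearized reduced flow (compare [18,23]). Indeed, the jump matrix of that flow is $\mathbb 1+(F^+-F^-)(1,0)/f^-$, and its transpose preserves exactly these two quantities. The Floquet multipliers of $Y^\varepsilon$ therefore tend to $1$, $0$ and the multiplier of $Y^0$, which proves stability. The periodic solution of (8), normalized by $\Pi+Z\cdot F=1$, converges as well. The bounds above give (i).

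For (ii), consider the limiting solution and put $S=r(Z_2-Z_1)$. On the sheets,

$$1=Z\cdot F=-(G+u)Z_1+Sh,\qquad \zeta=\frac{5S-10XZ_1}{P'}.$$

If $S^->0$ at the jump $t=0$, then $\zeta\to+\infty$ as $t\uparrow0$, and (ii) follows by a diagonal choice.

If $S^-\le0$, then $Z_1^->0$, because $G(0)=0$, $u<0$ and $h>0$. Since $G(3)=45$,

$$Z^-\cdot F^+=-(45+u)Z_1^-+S^-h^+<1=Z^+\cdot F^+.$$

As $Z_2$ is continuous and $f^+<0$, this gives $Z_1^+<Z_1^-$. By the second equation in (8), the integral of $\zeta$ over an arbitrarily short interval around $0$ exceeds a fixed positive number for small $\varepsilon$. Again (ii) follows. ∎

### C. A dominant phase lag

Let $T$ now denote the period of $Y^\varepsilon$, and let $x^\varepsilon=X^\varepsilon/\beta$. The interaction function of the chemical synapse is

$$
H(\tau)=\int_0^T\Psi(t)\,\Gamma(x^\varepsilon(t+\tau))\,dt,\qquad \Psi=\varepsilon\zeta\,(2\beta-X^\varepsilon).\tag{10}
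$$

Note that $2\beta-X^\varepsilon\ge1/2$, so the synapse is excitatory.

**Lemma 3.** *For every sufficiently large prime $Q$, there is $i\in\{1,\dots,Q-1\}$ with the following property. Given $\omega>0$, for all small $\varepsilon$ one can choose $\beta\in(2,3)$ such that, for all large $\lambda$,*

$$
\gamma:=H'(iT/Q)>0,\qquad |H'(kT/Q)|<\omega\gamma\quad\text{for }k\not\equiv i\pmod Q.\tag{11}
$$

*Proof.* First take $\varepsilon=0$. Let $t_1=0,t_2,\dots,t_{2K}$ be the jump times. For $\theta\in[-3/4,-1/2]$, the orbit crosses $X=\theta$ upward once before each spike. Call these times $\tau_l(\theta)$, $l=1,\dots,K$, and let $u_l,f_l$ be the values of $u,f$ there. Since $\tau_l'=P'(\theta)/f_l$,

$$\frac{\tau_l'}{\tau_1'}=1+\frac{(1-r)(u_l-u_1)}{f_l}.$$

For $l\ge2$ we have $u_l>u_1$, because $u$ increases during the burst. Both solve $du/dX=rhP'/f$, so $u_l-u_1$ changes by a factor $1+O(r)$ over the range of $\theta$. Meanwhile $f_l\in(0,1)$ changes by $21/64+O(r)$. Each ratio is therefore a nonconstant analytic function of $\theta$. Choose an interior $\theta_0$ at which all of them are irrational.

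We claim that for a large prime $Q$ there are $\theta$ near $\theta_0$ and an integer $i$ such that:

1. $t_j-t_{j'}\notin(T/Q)\mathbb Z$ for $j\ne j'$;
2. $\tau_1(\theta)=iT/Q$;
3. $\tau_l(\theta)-t_j\notin(T/Q)\mathbb Z$ for all $l\ge2$ and all $j$.

Each pair $j,j'$ violates condition 1 for at most one prime. Next, solve condition 2 for $2K^2$ consecutive integers $i$, obtaining values $\theta_i=\theta_0+O(1/Q)$. For two different such integers,

$$\frac QT\big[\tau_l(\theta_i)-\tau_l(\theta_{i'})\big]=(i-i')\frac{\tau_l'(\theta_0)}{\tau_1'(\theta_0)}+O(1/Q).$$

For $l\ge2$ and large $Q$, this is not an integer. So each pair $(l,j)$ violates condition 3 for at most one $i$. There are fewer than $2K^2$ pairs, which proves the claim. Reduce $i$ modulo $Q$. It is nonzero because $\tau_1$ is not a jump time.

For $\varepsilon>0$, choose $\beta$ by

$$-\beta/4=X^\varepsilon(t_\varepsilon+iT/Q).$$

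This threshold tends to $\theta$. The orbit crosses it transversally, upward at times $\tau_l^\uparrow\to\tau_l(\theta)$ and downward at times $\tau_l^\downarrow$ inside the downward jumps. For fixed $\varepsilon$, (10) gives

$$
\lim_{\lambda\to\infty}H'(kT/Q)=\sum_{l=1}^K\big[\Psi(\tau_l^\uparrow-kT/Q)-\Psi(\tau_l^\downarrow-kT/Q)\big].
$$

For $k=i$ the sum contains $\Psi(t_\varepsilon)$, and $\Psi(t_\varepsilon)/\varepsilon\to+\infty$. By conditions 1–3, every other argument either stays away from the jump times or is one of the $\tau_l^\downarrow$ themselves. By Lemma 2(i), all these terms are $O(\varepsilon)$. This proves (11). ∎

## V. Network stability analysis

### A. Disordered plane waves

Let $0<\delta\le1/4$ and $R=\lfloor\delta Q\rfloor\ge\delta Q/2$. Put $\xi_{\mathbf n}=\mathbf q\cdot\mathbf n/M$ modulo 1, and give each neuron the label

$$
g_{\mathbf n}=\lfloor Q\xi_{\mathbf n}\rfloor+\sigma_{\mathbf n}\pmod Q,\tag{12}
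$$

where the $\sigma_{\mathbf n}$ are independent and uniform on $\{0,\dots,R-1\}$. We seek a solution in which neuron $\mathbf n$ has phase shift close to $g_{\mathbf n}T/Q$. The randomness selects only the solution; the network itself is homogeneous and deterministic.

Let $A_{\mathbf{nm}}=W_{\mathbf{nm}}$ if $g_{\mathbf m}=g_{\mathbf n}+i$, and $A_{\mathbf{nm}}=0$ otherwise. This matrix contains the synapses that act at the dominant lag.

**Lemma 4.** *There is $b_0>0$, depending only on $\mathbf q,\delta,Q$, such that the following hold with probability tending to one as $M\to\infty$ and $p/M\to\rho$:*

$$
\sum_{\mathbf m:\,g_{\mathbf m}=k}W_{\mathbf{nm}}=\frac1Q+o(1)\quad\text{uniformly in }\mathbf n,k,\tag{13}
$$

$$
(e^A)_{\mathbf{nm}}\ge\frac{b_0}N\quad\text{for all }\mathbf n,\mathbf m.\tag{14}
$$

*Proof.* Along axis $\nu$, the values of $\xi$ at the neighbors of $\mathbf n$ wind $2\rho|q_\nu|+o(1)$ times around the circle. Since $2\rho|q_\nu|$ is a nonzero integer, they are asymptotically uniform. So the sum in (13) has expectation $1/Q+o(1)$. Hoeffding's inequality and a union bound give (13).

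The diagonal case of (14) is immediate. Fix $\mathbf n\ne\mathbf m$ and condition on their labels. Since $Q$ is prime, there is $\ell\in[\ell_0,\ell_0+Q)$ with $\ell i\equiv g_{\mathbf m}-g_{\mathbf n}$. Here $\ell_0\ge2D$ is a large constant. We count paths of $\ell$ steps from $\mathbf n$ to $\mathbf m$ that use the axes in cyclic order.

*A continuous path.* Use the coordinates $q_\nu n_\nu/M\in\mathbb R/q_\nu\mathbb Z$, whose sum is $\xi$ modulo 1. A site can carry the label $g$ exactly when its offset $(g+1)/Q-\xi$ lies in $(0,R/Q]$ modulo 1. In that case it does so with probability $1/R$.

Suppose the $k$th site of the path has label $g_{\mathbf n}+ki$ and offset $o_k$. Step $k$ can then change its coordinate by

$$i/Q+o_{k-1}-o_k-j_k,\qquad j_k\in\{0,1\}.$$

This has size at most $5/4$, whereas the coupling range in these coordinates is at least $3/2-o(1)$.

Start with all $j_k=0$ and all intermediate offsets equal to $R/(2Q)$. The endpoint then has the correct value of $\xi$. Lift $\mathbf m$ to $\mathbb R^D$ so that the endpoint exceeds it by an amount in $[0,|q_\nu|)$ in each coordinate. These excesses have an integer sum, which we remove by setting that many $j_k$ equal to 1.

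The remaining error is bounded and has coordinate sum zero. Changing $o_k$ transfers displacement between two consecutive axes. Such transfers span the zero-sum hyperplane, and each is available about $\ell/D$ times. For large $\ell_0$, we can therefore reach $\mathbf m$ exactly while changing each intermediate offset by at most $\delta/8$.

*Lattice paths.* Vary each step by at most $\delta/(10\ell)$, keeping the total displacement along each axis fixed. The offsets and step lengths remain admissible, so we obtain at least $cM^{\ell-D}$ lattice paths.

Each axis is used at least twice. Hence prescribing an intermediate site, repeating a site, or requiring a step shorter than two lattice spacings imposes a nontrivial linear constraint. Each such constraint holds for only $O(M^{\ell-D-1})$ paths. Discard the paths with repeated sites or short steps.

*Concentration.* Let $U$ count the remaining paths whose sites carry the required labels. Each path does so with probability $R^{1-\ell}$, so $\mathbb EU\ge cM^{\ell-D}$. Changing one label $g_{\mathbf v}$ changes $U$ by at most the number $U_{\mathbf v}$ of paths through $\mathbf v$. Moreover,

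$$\sum_{\mathbf v}U_{\mathbf v}^2\le\Big(\max_{\mathbf v}U_{\mathbf v}\Big)\sum_{\mathbf v}U_{\mathbf v}\le CM^{2(\ell-D)-1}.$$

McDiarmid's inequality [24] states that $\mathbb P(U\le\mathbb EU-t)\le\exp(-2t^2/\sum U_{\mathbf v}^2)$. Thus $U\ge\mathbb EU/2$ except with probability $e^{-cM}$.

Each counted path contributes at least $(DM)^{-\ell}$ to $(A^\ell)_{\mathbf{nm}}$, which is therefore at least $c/N$. Since $e^A\ge A^\ell/\ell!$ entrywise, a union bound over pairs proves (14). ∎

### B. Stability uniform in the lattice size

**Lemma 5.** *There is $\omega>0$, depending only on $b_0$, with the following property. Fix a neuron and a synapse satisfying (11), and fix $\eta'>0$. Let $k_2>0$ be sufficiently small, independently of $M$, and let $|k_1|\le k_2^2$. Then every labeling that satisfies (14), and (13) with a sufficiently small error, gives an exponentially stable periodic orbit with $T_*=T+O(k_2)$ and*

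$$
\big|Y_{\mathbf n}(t)-Y^\varepsilon\big(tT/T_*+g_{\mathbf n}T/Q\big)\big|<\eta'\quad\text{for all }\mathbf n,t.\tag{15}
$$

*Proof.* We construct a contraction in a norm whose constants do not depend on $N$.

*The norm.* The matrix $\mathcal L=A-\operatorname{diag}(A\mathbf 1)$ generates a Markov semigroup. The row sums of $A$ are at most 1, so $e^{\mathcal L}\ge e^{-1}e^A$ entrywise. By (14), $e^{\mathcal L}$ contracts $\operatorname{osc}\psi=\max\psi-\min\psi$ by the factor $1-b_0/e$. Hence

$$\operatorname{osc}(e^{t\mathcal L}\psi)\le C_0e^{-4\kappa t}\operatorname{osc}\psi,$$

where $C_0,\kappa>0$ depend only on $b_0$. On $\mathbb R^N$ modulo constants, define

$$\|\psi\|=\sup_{t\ge0}e^{4\kappa t}\operatorname{osc}(e^{t\mathcal L}\psi).$$

Then $\operatorname{osc}\psi\le\|\psi\|\le C_0\operatorname{osc}\psi$ and $\|\mathbb 1+t\mathcal L\|\le1-4\kappa t+O(t^2)$. Take $\omega=\kappa/(2C_0)$.

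*The phase map.* Define

$$\mathcal G_{\mathbf n}(\psi)=\sum_{\mathbf m}W_{\mathbf{nm}}H\big((g_{\mathbf m}-g_{\mathbf n})T/Q+\psi_{\mathbf m}-\psi_{\mathbf n}\big).$$

By (11), $\mathcal G'(0)=\gamma(\mathcal L+\mathcal R)$ with $\operatorname{osc}(\mathcal R\psi)\le2\omega\operatorname{osc}\psi$. Thus $\|\mathcal R\|\le\kappa$.

Since $H''$ is bounded, $\|\mathcal G'(\psi)-\mathcal G'(0)\|\le\kappa\gamma$ on a ball $\|\psi\|\le\varsigma$. The radius $\varsigma$ is independent of $N$ and may be taken as small as we wish. On this ball, the map $\psi\mapsto\psi+k_2\mathcal G(\psi)$ has Lipschitz constant at most

$$1-2\kappa\gamma k_2+O(k_2^2).\tag{16}$$

By (13), every component of $\mathcal G(0)$ is close to $Q^{-1}\sum_kH(kT/Q)$. We may therefore assume $\|\mathcal G(0)\|\le\kappa\gamma\varsigma$.

*The full return map.* Near $Y^\varepsilon$, use the asymptotic phase and a transverse coordinate $\varrho\in\mathbb R^2$. Choose $\varrho$ to vanish on the orbit and to be contracted by the uncoupled time-$T$ map with a factor $\vartheta<1$. Write the phases as $g_{\mathbf n}T/Q+\psi_{\mathbf n}$, and take the section on which one neuron has a fixed phase.

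The rows of $W$ sum to 1. Hence the coupling terms and their first two derivatives are $O(k_2)$ in the maximum norm, uniformly in $N$. Their electrical part is $O(k_2^2)$. All phases advance at unit speed without coupling, so the return time is $T+O(k_2)$, with derivatives $O(k_2)$.

Integrating over one return, for $|\varrho|_\infty\le C_1k_2$, gives

$$\tilde\psi=\psi+k_2\mathcal G(\psi)+k_2\mathcal E(\psi,\varrho),\qquad |\tilde\varrho|_\infty\le\vartheta|\varrho|_\infty+Ck_2.$$

The variational equations give

$$
\mathcal E,\ \partial_\psi\mathcal E,\ \partial_\psi\tilde\varrho=O(k_2),\qquad
\partial_\varrho\mathcal E=O(1),\qquad
|\partial_\varrho\tilde\varrho|\le\vartheta+O(k_2).
$$

Take $C_1$ large and then $k_2$ small. By (16), the return map sends $\{\|\psi\|\le\varsigma,\ |\varrho|_\infty\le C_1k_2\}$ into its interior. In the norm $\max(\|\psi\|,\,k_2^{-1/2}|\varrho|_\infty)$, its Lipschitz constant is at most

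$$\max\big\{1-2\kappa\gamma k_2+O(k_2^{3/2}),\ \vartheta+O(k_2^{1/2})\big\}\le1-\kappa\gamma k_2.$$

Its fixed point is an exponentially stable periodic orbit. Along this orbit the error in (15) is $O(\varsigma+k_2)$, which is less than $\eta'$ for small $\varsigma$ and $k_2$. ∎

### C. Proof of the theorem

We choose the constants in the following order.

1. Choose $\delta$ so small that $Y_\chi$ and $\mu_\chi$ vary by much less than $\eta/|B|$ within distance $3\delta$ of each point of the intervals in (a) and (b).
2. Choose $K$, and hence $r$, so that the errors in Lemma 1 are equally small.
3. Choose a large prime $Q$ as in Lemma 3, with $R\ge2/\eta$ and $K/R$ much smaller than $\eta/|B|$.
4. Take $b_0$ from Lemma 4 and $\omega$ from Lemma 5. Then take $\varepsilon,\beta,\lambda$ from Lemma 3.
5. Choose $\eta'$ and $k_2$ small, and finally $M_0$ large.

By (12), $g_{\mathbf n}/Q$ differs from $\xi_{\mathbf n}$ by at most $\delta$. Lemmas 1 and 2 and Eq. (15) then give the estimate of the period and part (a).

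For (b), divide the lattice into the $Q$ layers $\lfloor Q\xi_{\mathbf n}\rfloor=j$. Each has $(1+o(1))N/Q$ sites, and all but a fraction $o(1)$ of them have their whole window $\mathbf n+B$ in the same layer. Each window overlaps a bounded number of others. By Chebyshev's inequality, the empirical distribution of $(\sigma_{\mathbf n+\mathbf m})_{\mathbf m\in B}$ in every layer tends in probability to the uniform product distribution. This property of the labels does not involve time.

By (15), at every time the local patterns in layer $j$ are therefore distributed, up to an arbitrarily small error, as $|B|$ independent copies of

$$Y^\varepsilon(t'+\sigma T/Q),\qquad t'=tT/T_*+jT/Q,$$

with $\sigma$ uniform on $\{0,\dots,R-1\}$.

At most $2K$ of these $R$ sample times lie within $T/(3Q)$ of a jump. At the others, $Y^\varepsilon$ is close to $Y^0$. The samples of $Y^0$ form a Riemann sum for its time distribution on $[t',t'+\delta T]$, which converges uniformly in $t'$ as $Q\to\infty$. For the layers relevant to (b), that distribution is close to $\mu_\chi$ by Lemma 1 and the choice of $\delta$. The set of sites in (b) is a union of layers, apart from a fraction $O(1/R)$. This proves (b).

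For large $M$, at least half of the $R^N$ labelings have all the required properties. When $\varsigma$ and $k_2$ are small, the phase differences along an orbit determine its labels up to a common shift. We thus obtain at least $R^N/(2Q)\ge\eta^{-N}$ distinct orbits.

Finally, the stable cycle of one neuron and the strict inequalities (11) persist under small changes of the parameters. All other estimates are locally uniform in the parameters and independent of $M$. The conclusion therefore holds on one open set for all admissible $M$ and $p$. ∎

## VI. Conclusion

The HR lattice of Ref. [10] has stable traveling chimeras in two dimensions, in three, and in every other dimension. They persist for all time and on arbitrarily large lattices at fixed parameters. Their incoherent bands have nearly independent neighbors in every snapshot, and their number is exponential in the number of neurons. Electrical synapses are not needed, and weak ones do not destroy the patterns.

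The result has limits. It keeps the architecture, coupling ratio, reversal potential and threshold of Ref. [10], but uses the neurons (3) with small $\varepsilon$ and $r$, large $\lambda$ and weak coupling. The open set of parameters may be small, and we give no numerical value for $M_0$. It therefore does not certify the particular simulations at $M=100$ and $k_2=9$.

Our solutions are periodic, and the disorder they carry is frozen in the phases. All neurons have the same mean frequency, so the incoherence is spatial, as in Ref. [10]. The alternating and multi-cluster patterns reported there still lack a proof.
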